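# Obstruction bundle gluing for clean Morse flows by a change of coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Zhu showed that cleanly cut out Morse moduli spaces carry minimal semi-global Kuranishi structures, in which iterated gluing equals simultaneous gluing. We give a short proof. After a change of coordinates, all charts of a moduli space are submanifolds of one finite-dimensional manifold, and all obstruction sections are restrictions of one map. The transition maps are then inclusions. We also correct one clause of the original definition.

## 1. Results

Let $f$ be a Morse function on a closed Riemannian manifold $M$, and consider the flow of $-\nabla f$. We assume only that unstable and stable manifolds meet *cleanly*: each $W^u(p)\cap W^s(r)$ is a submanifold with tangent space $TW^u(p)\cap TW^s(r)$. The metric need not be standard near critical points, and critical values may coincide.

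An *edge* is a pair $e=(p,r)$ of critical points with $f(p)>f(r)$. Let $\mathcal M_e$ be the manifold of unparametrized trajectories from $p$ to $r$, and $\overline{\mathcal M}_e$ its compactification by broken trajectories. The *obstruction bundle* over $\mathcal M_e$ is
$$\mathcal O_e=TM/(TW^u(p)+TW^s(r)),$$
the cokernel of the linearized flow equation. Its rank on each component is $\dim\mathcal M_e-(|p|-|r|-1)$, where $|\cdot|$ is the Morse index.

A *chain* $I$ of an edge $h=(p,r)$ is a sequence $p=q_0,\dots,q_k=r$ of critical points with strictly decreasing values. Its edges are $e_i=(q_{i-1},q_i)$. We treat chains as sets of vertices. We write $e\subset h$ if $e$ is an edge of some chain of $h$.

### Previous work

For Morse–Smale flows, associative gluing maps were constructed by Qin [Q] and Wehrheim [W]. Obstruction bundle gluing is due to Hutchings and Taubes [HT]. It is carried out for particular Morse configurations in [BLL] and [DY].

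The general clean case is due to Bao and Zhu [BZ], and theirs is the only proof I know. It uses gluing in Sobolev spaces, the linear gluing sequence of [HT], the simultaneous and iterated gluing estimates of [BH], and a centre-of-mass correction. Its final induction is written out for four critical points.

### Statements

Given open sets $V_e\subset\mathcal M_e$ and numbers $R_e$, put $\rho_i=\max(R_{e_i},R_{e_{i+1}})$ and
$$\mathbb V_I=V_{e_1}\times(\rho_1,\infty)\times V_{e_2}\times\dots\times(\rho_{k-1},\infty)\times V_{e_k},\qquad \mathbb O_I=\bigoplus_i\mathcal O_{e_i}.$$
The coordinates $T_i\in(\rho_i,\infty)$ are the gluing parameters. Let $\mathbb V_I^+$ be the same product with $T_i=\infty$ allowed.

**Theorem 1.** There are relatively compact open sets $V_e\subset \mathcal M_e$, containing any prescribed compact sets, and numbers $R_e$, with the following property. Each chain $I$ of each edge $h$ has an open set $V_I\subset\mathcal M_h$, a smooth section $s_I$ of $\mathbb O_I\to\mathbb V_I$, and a smooth bundle map $B_I^\sharp:\mathcal O_h|_{V_I}\to\mathbb O_I$ covering $B_I:V_I\to\mathbb V_I$. For the one-edge chain these are $V_h$, zero and the identity. They satisfy:

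1. **Gluing.** The section $s_I$ meets zero cleanly, and $B_I$ is a diffeomorphism onto $s_I^{-1}(0)$. The map $B_I^\sharp$ is injective, with image complementary to $\operatorname{im}ds_I$.

2. **Breaking.** Cut $I$ at $q_i$ into $I'$ and $I''$. Then $s_I\to(s_{I'},s_{I''})$ uniformly with all derivatives as $T_i\to\infty$. The gluing map $B_I^{-1}$ extends to a homeomorphism from the zero set in $\mathbb V_I^+$ onto an open subset of $\overline{\mathcal M}_h$. It equals $B_{I'}^{-1}\times B_{I''}^{-1}$ at $T_i=\infty$. These open subsets cover $\overline{\mathcal M}_h$.

3. **Iterated gluing equals simultaneous gluing.** Let $J\subset K$ be chains of $h$. For an edge $e$ of $J$, let $K|e$ be the part of $K$ along $e$. Define $\mathbb V_{KJ}\subset\mathbb V_J$ by replacing each factor $V_e$ with $V_e\cap V_{K|e}$. Let $(\phi,\phi^\sharp)$ apply $(B_{K|e},B^\sharp_{K|e})$ to each factor and keep the gluing parameters. Then $\phi(\mathbb V_{KJ})\subset\mathbb V_K$, and
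$$s_K\circ\phi=\phi^\sharp\circ s_J,\qquad B_J(V_J\cap V_K)=\mathbb V_{KJ}\cap s_J^{-1}(0),$$
$$(B_K,B_K^\sharp)=(\phi,\phi^\sharp)\circ(B_J,B_J^\sharp)\quad\text{on }V_J\cap V_K.$$

4. **Overlaps.** We have $V_I\cap V_J\subset V_{I\cap J}\cap V_{I\cup J}$. If no broken trajectory has more than three pieces, then $V_I$ and $V_J$ meet only when $I\subset J$ or $J\subset I$. In general this holds after restricting the charts to open subsets that still cover $\overline{\mathcal M}_h$.

**Theorem 2.** The product charts of Theorem 1 admit arbitrarily $C^1$-small sections $\sigma_I$ of $\mathbb O_I$ such that:

- $\sigma_K\circ\phi=\phi^\sharp\circ\sigma_J$;
- $\sigma_I=(\sigma_{I'},\sigma_{I''})$ for large $T_i$;
- $s_I+\sigma_I$ is transverse to zero.

The zero sets, glued by the maps $\phi$, form oriented manifolds $Z_{pr}$ of dimension $|p|-|r|-1$. Each is the interior of a compact manifold with corners, with faces $\overline Z_{pq}\times\overline Z_{qr}$. In dimension one the boundary has the product orientation. Hence $\partial p=\sum_{|q|=|p|-1}\#Z_{pq}\,q$ satisfies $\partial^2=0$ over $\mathbb Z$.

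### Comparison with [BZ]

Theorem 1 is the existence theorem [BZ, Proposition 9.2], with $C^\infty$ in place of $C^1$. It contains the gluing theorems [BZ, Theorems 3.5 and 6.2], whose assertions about trajectories close to breaking follow from the homeomorphism in (2). Theorem 2 gives the perturbations and the chain complex of [BZ, §§7–9] for these charts. Like [BZ], we do not treat invariance of the homology.

We use open half-lines, as openness of $V_I$ requires. Each gluing parameter has its own lower bound, as in the corner chart of [BZ, §9].

One clause of [BZ, Definition 7.1] needs correction. It asks that $V_I\cap V_J\ne\emptyset$ if and only if $I$ and $J$ are comparable. The "if" fails when a moduli space is empty. The "only if" is incompatible with product charts satisfying (1)–(3), even for a Morse–Smale flow (Proposition 6). Part (4) proves the "only if" literally in the case written out in [BZ], and after shrinking in every case.

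**What is new** is the normal form in Proposition 4, the resulting proof for all chains, and this correction. We use no gluing theorem and no Fredholm theory. The inputs are the stable manifold theorem, the contraction principle and elementary differential topology.

Cutting trajectories at regular levels follows [W] and [KM]. Lemma 3 is Shilnikov's boundary value problem [S], which we reprove. Confining jumps to a cokernel is the idea of Lin's method [L]. Increasing bounds on the gluing parameters also appear in [BH] and [BZ].

## 2. One equation for each moduli space

Let $c_1>c_2>\cdots$ be the critical values, and let $\varepsilon>0$ be small. A *crossing* of level $j$ is a flow segment from $f=c_j+\varepsilon$ to $f=c_j-\varepsilon$, possibly broken at a critical point. Its *time* $T\in(0,\infty]$ is its duration.

For a critical point $q$, let $S^s_q$ and $S^u_q$ be its stable and unstable spheres in the levels $f(q)\pm\varepsilon$. Fix $\mu_q>0$ smaller than the absolute values of the Hessian eigenvalues at $q$.

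**Lemma 3.** For small $\varepsilon$, the crossings of level $j$ form a compact manifold with boundary, on which both endpoint maps are smooth. For large $R_0$, the subset $\{T>R_0\}$ is a disjoint union of collars
$$S^s_q\times(R_0,\infty]\times S^u_q,\qquad f(q)=c_j.$$
The middle coordinate is $T$, and $1/T$ is the smooth coordinate at infinity. The endpoints of a crossing differ from its two sphere coordinates by $O(e^{-\mu_qT})$, with all derivatives.

*Proof.* Take coordinates $z=(x,y)$ at $q$ whose axes are the local stable and unstable manifolds. The flow becomes
$$\dot x=(-L_1+H_1(z))x,\qquad \dot y=(L_2+H_2(z))y,$$
where $H_i(0)=0$ and the $L_i$ are symmetric with $L_i>\mu$, for some $\mu>\mu_q$. Cut off the $H_i$ at scale $\delta$, leaving them unchanged on $Q=\{|x|,|y|\le\delta\}$. Then the $H_i$ and the derivative of $(H_1x,H_2y)$ are $O(\delta)$. For small $\delta$, the linear equation for $x$ along any path $z$ contracts at rate $\mu$. The same holds for $y$ in backward time.

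Prescribe $x=x_0$ at time $0$ and $y=y_1$ at time $T\geq1$, with $(x_0,y_1)\in Q$. After rescaling time to $[0,1]$, this problem reads
$$x(t)=e^{-TtL_1}x_0+T\int_0^te^{-T(t-s)L_1}H_1(z)x\,ds,$$
$$y(t)=e^{-T(1-t)L_2}y_1-T\int_t^1e^{-T(s-t)L_2}H_2(z)y\,ds.$$
For small $\delta$, the right side is a $\frac12$-contraction of $C^0[0,1]$ for every $T$. Each of its derivatives in $(z,x_0,y_1,T)$ is bounded by a polynomial in $T$. So there is a unique solution, it is smooth in $(x_0,y_1,T)$, and its derivatives are polynomially bounded. It stays in $Q$, so it is a true flow segment.

Apply a parameter derivative $\partial^\alpha$ to $x'=T(-L_1+H_1(z))x$. Then $\partial^\alpha x$ solves the same linear equation, forced by lower derivatives of $x$ with polynomially bounded coefficients. Variation of constants and induction give
$$|\partial^\alpha x(t)|\le \operatorname{poly}(T)\,e^{-\mu Tt}.$$
Thus $x(1)$, and likewise $y(0)$, is $O(e^{-\mu_qT})$ with all derivatives. Both extend smoothly by zero to $1/T=0$.

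Choose $\varepsilon$ so that a flow segment which meets $\frac12Q$, and on which $f$ drops by at most $2\varepsilon$, stays in $\frac34Q$. A crossing of time $T$ contains a point where $|\nabla f|^2\le2\varepsilon/T$. For large $T$ it therefore lies in one of the boxes $Q$. Such crossings are the solutions $(x_0,y_1,T)$ of
$$f(x_0,y(0))=c_j+\varepsilon,\qquad f(x(1),y_1)=c_j-\varepsilon.$$
At $1/T=0$ these equations cut out $S^s_q\times S^u_q$ regularly. The implicit function theorem gives the collars and the estimate. Finally, the unbroken crossings form an open subset of the upper level, and those with $T\le R_0+1$ form a compact set. ∎

Put $\Sigma_j=f^{-1}(c_j+\varepsilon)$, and identify $f^{-1}(c_j-\varepsilon)$ with $\Sigma_{j+1}$ by the flow. To be able to subtract endpoints, embed $M$ in $\mathbb R^\nu$ with $\nu$ even. Regard a closed tubular neighbourhood of $\Sigma_j$ in $\mathbb R^\nu$ as a disc bundle over $\Sigma_j$.

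Let $P_j$ be the pullback of this bundle to the manifold of crossings, by the initial point. It has two maps
$$\mathrm{in}:P_j\to\mathbb R^\nu,\qquad \mathrm{out}:P_j\to\Sigma_{j+1},$$
giving the point of the disc and the final point of the crossing.

For $q$ at level $j$, let $S_q$ be the restriction of the disc bundle to $S^s_q$, and put $U_q=S^u_q\subset\Sigma_{j+1}$. Write $\mathrm{in}$ and $\mathrm{out}$ for their respective inclusions. Parallel transport of the discs along short geodesics turns the collars of Lemma 3 into collars
$$S_q\times(R_0,\infty]\times U_q\subset P_j.$$

For an edge $e=(p,r)$ from level $i$ to level $k$, define
$$X_e=U_p\times P_{i+1}\times\dots\times P_{k-1}\times S_r,\qquad E_e=(\mathbb R^\nu)^{k-i},$$
$$F_e:X_e\to E_e,\qquad F_e(x)=\big(\mathrm{in}(x_j)-\mathrm{out}(x_{j-1})\big)_{i<j\le k}.$$
The space $X_e$ is a compact manifold with corners. The collar of $q$, with time $T_q$, gives an open subset
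$$X_{pq}\times(R_0,\infty]\times X_{qr}\subset X_{pr}.$$
The boundary of $X_e$ consists of the *faces* $T_q=\infty$ and the *rim*, where some disc coordinate lies on the boundary of its disc. Let $X_e^\circ$ be the interior. We need three facts.

- **(F1)** $F_e^{-1}(0)=\overline{\mathcal M}_e$, and this set misses the rim.
- **(F2)** The zero set in $X_e^\circ$ is the submanifold $\mathcal M_e$. Along it, $\ker dF_e=T\mathcal M_e$ and $\operatorname{coker}dF_e=\mathcal O_e$.
- **(F3)** On the face $T_q=\infty$ we have $F_{pr}=(F_{pq},F_{qr})$.

Indeed, at a zero the disc coordinates vanish and the segments join. The resulting broken trajectories are topologized by their intersections with the $\Sigma_j$, which is the usual topology. This gives (F1), and (F3) is immediate.

For (F2), note that $\mathrm{in}$ is an open embedding on the interior of $P_j$. So all equations but the last can be solved, regularly and in turn, for the middle variables. What remains is the equation for the intersection of $W^u(p)\cap\Sigma_k$ with $S_r$ in $\mathbb R^\nu$. By hypothesis this intersection is clean, and its cokernel is $\mathcal O_e$.

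**Notation.** Let $e=(a,b)\subset h$. A point $x\in X_h$ *sees* $e$ if it lies in the collars of $a$ and $b$. At an end of $h$ we impose no condition and set the time equal to $\infty$. On this open set we write
$$x=(x_e,z),\qquad x_e\in X_e,$$
where $z$ denotes the remaining coordinates, including $T_a$ and $T_b$. Tangent vectors $v$ have components $v_e$. Likewise $E_e$ is a summand of $E_h$, and $w\in E_h$ has a component $w_e$.

## 3. The normal form

A *change of coordinates* replaces each $F_h$ by $F_h\circ\Psi_h$. Here $\Psi_h$ is a diffeomorphism of $X_h$ that preserves the rim and restricts to $\Psi_{pq}\times\Psi_{qr}$ on each face. This preserves (F1)–(F3), where we identify $\overline{\mathcal M}_h$ with the new zero set by $\Psi_h$. The collars, the times and the maps $x\mapsto x_e$ stay fixed.

For each edge $e=(a,b)$ we shall choose:

- an open neighbourhood $\Omega_e\subset X_e^\circ$ of $\mathcal M_e$;
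- a smooth family of subspaces $O_e(y)\subset E_e$, for $y\in\Omega_e$;
- an open set $W_e$ with compact closure in $\Omega_e$, and a number $R_e>R_0$.

In each $X_h$ with $e\subset h$, these define an open set and a compact set,
$$N_e=\{x_e\in W_e,\ T_a,T_b>R_e\},\qquad A_e=\{x_e\in\overline W_e,\ T_a,T_b\ge R_e\}.$$
We call $e$ *active* at the points of $A_e$. "Near $A_e$" means on some neighbourhood of $A_e$. For a chain $I$, put $N_I=\bigcap_iN_{e_i}$.

**Proposition 4.** After a change of coordinates, these choices can be made so that the following hold for every edge $e$.

- **(N1)** On $\Omega_e$ we have $\operatorname{im}dF_e+O_e=E_e$, and the sum is direct along $\mathcal M_e$. Moreover $F_e(y)\in O_e(y)$ only if $F_e(y)=0$.
- **(N2)** If $e'\subset e$, then $O_e(y)_{e'}\subset O_{e'}(y_{e'})$ for $y\in\Omega_e$ near $A_{e'}$.
- **(N3)** The sets $N_I$, for chains $I$ of $e$, cover $F_e^{-1}(0)$. The set $W_e$ contains a prescribed compact subset of $\mathcal M_e$.
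- **(N4)** $R_e$ exceeds all crossing times on $\overline W_e$, and $R_e\ge R_{e'}$ for $e'\subset e$.
- **(N5)** If $e\subset h$, then near $A_e\subset X_h$,
$$F_h(x)_e\equiv F_e(x_e)\pmod{O_e(x_e)}.$$

The main point is (N5). It says that the rest of a trajectory affects an active piece only in that piece's obstruction directions.

We treat the edges one at a time, in order of increasing $f(a)-f(b)$. An edge is *treated* once (N1)–(N5) hold for it. Two edges are *disjoint* if their open intervals of $f$-values are disjoint. We use the following observation.

> **(∗)** Suppose $x$ sees two edges, and for each of them the two end times exceed all crossing times inside it. Then the edges are nested or disjoint.

Otherwise each edge has an end strictly inside the other, and each of the times at these two ends exceeds the other. (Nested intervals give nested edges, since $x$ lies in at most one collar on each level.) By (N4), the observation applies to any two active edges.

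Call a smooth map $\tau:X_h\to E_h$ *admissible* if $\tau(x)_e\in O_e(x_e)$ near $A_e$, for every treated $e\subset h$. Admissible maps form a module over $C^\infty(X_h)$.

**Lemma 5.** Let $G=F_h+\sigma$ with $\sigma$ admissible, and let $G(x)=0$.

(i) If a treated edge $e$ is active at $x$, then $x_e\in\mathcal M_e$ and $dG(v)_e\equiv dF_e(v_e)$ modulo $O_e(x_e)$.

(ii) $E_h$ is spanned by $\operatorname{im}dG_x$ and the values at $x$ of admissible maps supported in any given neighbourhood of $x$.

*Proof.* (i) By (N5), $G(x')_e-F_e(x'_e)$ lies in $O_e(x'_e)$ for $x'$ near $x$. At $x$, (N1) then forces $F_e(x_e)=0$. So this section of $O_e$ vanishes at $x$, and its derivative there takes values in $O_e(x_e)$.

(ii) By (∗), the maximal treated edges active at $x$ are pairwise disjoint. Their components $v_e$ can therefore be prescribed independently. By (i) and (N1), any $w\in E_h$ can be changed by an element of $\operatorname{im}dG_x$ so that $w_e\in O_e(x_e)$ for all these maximal $e$.

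Extend $w$ near $x$ with the same property, and multiply by a cutoff of small support. By (N2), the result satisfies the condition for the other active edges. Its support can be taken to miss the closed sets $A_e$ of the inactive edges. ∎

*Proof of Proposition 4.* Let $e=(a,b)$ be the next edge.

**Step 1: the subspaces.** Take a tubular neighbourhood $\pi:\Omega_e\to\mathcal M_e$. By Lemma 5(ii), $\mathcal O_e=\operatorname{coker}dF_e$ has local frames represented by admissible maps $\tau^1,\tau^2,\dots$. Sending the class of $\tau^i(\pi y)$ to $\tau^i(y)$ gives a local homomorphism $\pi^*\mathcal O_e\to E_e$.

This homomorphism splits the quotient map along $\mathcal M_e$, and its image satisfies (N2). Both conditions are convex, so a partition of unity on $\mathcal M_e$ gives a global homomorphism with both properties. Shrink $\Omega_e$ so that it is injective and its image $O_e$ satisfies $\operatorname{im}dF_e+O_e=E_e$.

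The section $F_e\bmod O_e$ of $E_e/O_e$ is transverse to zero along $\mathcal M_e$. By (F2), its derivative there has kernel $T\mathcal M_e$. So $\mathcal M_e$ is open in the zero set of this section. Removing the other zeros from $\Omega_e$ gives (N1).

**Step 2: the cover.** By (F3), a zero of $F_e$ on a face is a pair of zeros for treated edges. These lie in some $N_{I'}$ and $N_{I''}$, so the pair lies in $N_I$ for the concatenated chain $I$.

The zeros not covered by chains with at least two edges therefore form a compact subset of $\mathcal M_e$. Choose $W_e$ to contain it and the prescribed compact set. This gives (N3).

**Step 3: the change of coordinates.** Choose $\chi:X_e\to[0,1]$ equal to $1$ near $\overline W_e$, and supported in the interior of a compact set $C\subset\Omega_e$. Fix a complete metric on $X^\circ_e$. Let $\Lambda_y\subset T_yX_e$ be the orthogonal complement of $dF_e^{-1}(O_e(y))$. By (N1), $dF_e$ maps $\Lambda_y$ isomorphically onto $E_e/O_e(y)$.

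For each $h\supset e$, consider the following equation for $\xi\in\Lambda_y$, with parameters $y\in C$, $z$ and $t\in[0,1]$:
$$F_h(\exp_y\xi,z)_e\equiv(1-t)\,F_h(y,z)_e+t\,F_e(y)\pmod{O_e(y)}.\tag{E}$$
When $T_a=T_b=\infty$, (F3) reduces it to $F_e(\exp_y\xi)\equiv F_e(y)$. This has the nondegenerate solution $\xi=0$.

By compactness and the implicit function theorem, there is an $R$ such that (E) has a unique small solution $\xi(y,z,t)$ whenever $T_a,T_b\ge R$. We use the same bounds for all $h$. The solution is smooth and vanishes at $t=0$. As $R\to\infty$, it tends to zero uniformly, together with its first derivatives in $(y,t)$.

Take $R$ larger than $R_0$, all earlier $R_{e'}$, and all crossing times on $C$. Fix a cutoff $\beta$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty]$. Define
$$\Phi_h(y,z)=\big(\exp_y\xi(y,z,t),\,z\big),\qquad t=\chi(y)\,\beta(T_a-R)\,\beta(T_b-R).$$
Extend $\Phi_h$ by the identity outside the compact set $D=\{y\in C,\ T_a,T_b\ge R\}$. Put $\Phi_h=\mathrm{id}$ if $e\not\subset h$, and note that $\Phi_e=\mathrm{id}$.

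For large $R$ and each fixed $z$, the map in $y$ is $C^1$-close to the identity and supported in $C$. So $\Phi_h$ is a diffeomorphism preserving the faces and the rim.

On a face $T_q=\infty$ of $X_h=X_{pr}$ we have $\Phi_h=\Phi_{pq}\times\Phi_{qr}$. Indeed, if $e$ is contained in $(p,q)$ or $(q,r)$, then by (F3) equation (E) for $h$ is equation (E) for that edge. Otherwise the face misses $D$, and both sides are the identity.

Replace every $F_h$ by $F_h\circ\Phi_h$, and put $R_e=R+2$. Then (N4) holds. Near $A_e$ we have $t=1$, so (E) is exactly (N5).

**Step 4: earlier edges stay treated.** Only maps $F_h$ with $h\supsetneq e$ have changed. So it suffices to recheck (N5) for an earlier edge $e'$, near a point of $A_{e'}\cap D$. By (∗) and the order of treatment, either $e'$ is disjoint from $e$, or $e'\subset e$. Below, $F_h$ denotes the old map.

If $e'$ is disjoint from $e$, then $\Phi_h$ fixes $x_{e'}$ and the end times of $e'$. Applying the old (N5) at $\Phi_h(x)$ gives the new one at $x$.

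If $e'\subset e$, take the $e'$-component of (E). By (N2),
$$F_h(\Phi_hx)_{e'}\equiv(1-t)F_h(x)_{e'}+tF_e(x_e)_{e'}\pmod{O_{e'}(x_{e'})}.$$
By the old (N5), both $F_h(x)_{e'}$ and $F_e(x_e)_{e'}$ are congruent to $F_{e'}(x_{e'})$. Hence so is the left side. ∎

## 4. Proof of Theorem 1

Put $V_e=W_e\cap\mathcal M_e$, and identify $\mathcal O_e$ with $O_e|_{\mathcal M_e}$ by (N1). The collars identify $\mathbb V_I^+$ with the submanifold
$$\{x\in N_I:\ x_{e_i}\in\mathcal M_{e_i}\text{ for all }i\}\subset X_h.$$
They identify $\mathbb O_I$ with the family of subspaces $\bigoplus_iO_{e_i}\subset E_h$. Define
$$s_I=F_h|_{\mathbb V_I},\qquad V_I=\mathcal M_h\cap N_I.$$
By (N5), $s_I$ takes values in $\mathbb O_I$. By Lemma 5(i), $V_I$ is contained in $\mathbb V_I$, so it is the zero set of $s_I$. By (N2), $O_h\subset\mathbb O_I$ over $V_I$. **Let $B_I$ and $B_I^\sharp$ be these inclusions.**

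**(1)** Let $G=F_h+\sigma$ with $\sigma$ admissible, and let $x\in N_I$ be a zero of $G$. By Lemma 5(i), (N1) and (F2), $dG(v)$ lies in $\mathbb O_I$ exactly when every $v_{e_i}$ is tangent to $\mathcal M_{e_i}$. That is,
$$dG_x^{-1}(\mathbb O_I)=T_x\mathbb V_I^+.\tag{T}$$
For $G=F_h$ this gives
$$\ker ds_I=\ker dF_h=T\mathcal M_h,\qquad \operatorname{im}ds_I=\operatorname{im}dF_h\cap\mathbb O_I.$$
The first equation is cleanness. Since $E_h=\operatorname{im}dF_h\oplus O_h$ and $O_h\subset\mathbb O_I$, the second gives $\mathbb O_I=\operatorname{im}ds_I\oplus O_h$.

**(2)** The convergence follows from (F3), because $F_h$ is smooth on the compact space $X_h$. The zero set in $\mathbb V_I^+$ is the open subset $N_I\cap\overline{\mathcal M}_h$, and these subsets cover by (N3). The gluing map is a product on each face because $\Psi_h$ is.

**(3)** Let $x\in N_J$. By the monotonicity in (N4), $x\in N_K$ if and only if $x_e\in N_{K|e}$ for every edge $e$ of $J$. Since $V_{K|e}\subset\mathbb V_{K|e}$, it follows that
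$$\mathbb V_{KJ}=\mathbb V_J\cap N_K=\mathbb V_J\cap\mathbb V_K.$$
So $\phi$ is an inclusion of subsets of $X_h$, and $\phi^\sharp$ is an inclusion of subspaces of $E_h$. Both $s_J$ and $s_K$ are restrictions of $F_h$. All the identities follow.

**(4)** Let $x\in N_I\cap N_J$. By (∗), any edge of $I$ and any edge of $J$ are nested or disjoint. So between two consecutive common vertices, at least one of the chains has no vertex. Every edge of $I\cap J$ or of $I\cup J$ is then an edge of $I$ or of $J$. Hence
$$N_I\cap N_J\subset N_{I\cap J}\cap N_{I\cup J}.\tag{U}$$
If $I$ and $J$ are incomparable, each subdivides an edge of the other, so $I\cup J$ has at least four edges. A point of $V_I\cap V_J\subset\mathbb V_{I\cup J}$ then yields a broken trajectory with at least four pieces.

For the general case we use a cover reduction, in the spirit of [MW]. Put
$$\varphi_I=2^{\#I}\operatorname{dist}(\cdot,X_h\setminus N_I),\qquad N_I'=\{\varphi_I>\tfrac12\max_J\varphi_J\}.$$
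The open sets $N_I'\subset N_I$ have the same union as the $N_I$. For incomparable $I$ and $J$, (U) gives $\varphi_{I\cup J}\ge2\min(\varphi_I,\varphi_J)$. Hence $N'_I\cap N'_J=\emptyset$. ∎

## 5. Proof of Theorem 2

**Compatible sections.** Fix $R^*>\max_eR_e$. Given admissible maps $\tau_e$ with compact support in $X_e^\circ$, put
$$\sigma_h(x)=\sum_{e=(a,b)\subset h}\beta(T_a-R^*)\,\beta(T_b-R^*)\,\tau_e(x_e)\ \in E_h.$$
A term is zero if $x$ does not see $e$.

This map is admissible. To check this, let $e'$ be active at $x$, and suppose the term of $e$ does not vanish near $x$. Then $T_a,T_b\ge R^*$, so by (N4) neither $a$ nor $b$ lies strictly inside $e'$. Thus $e'$ is disjoint from $e$ or contained in it. In the first case the term has no $e'$-component. In the second, admissibility of $\tau_e$ applies.

When $T_q$ is large, its cutoff equals $1$, and the terms whose edge straddles $q$ vanish by compact support. So $\sigma_{pr}=(\sigma_{pq},\sigma_{qr})$ there. The restrictions $\sigma_I=\sigma_h|_{\mathbb V_I}$ are therefore sections of $\mathbb O_I$ with both compatibility properties.

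Take all $\tau_e$ small enough to give the desired $C^1$ bound, and to ensure $|\sigma_h|<|F_h|$ on each compact set $X_h\setminus\bigcup_IN_I$. This is possible by (N3). Then all zeros of $G_h=F_h+\sigma_h$ lie in $\bigcup_IN_I$, and in particular off the rim.

**Transversality.** We choose the $\tau_h$ inductively so that $dG_h$ is onto at every zero. Begin with $\tau_h=0$. At a zero on a face, $G_h$ restricts to a product of earlier maps, so its derivative is onto, even along the corner stratum. The zeros where $dG_h$ is not onto therefore form a compact subset of $X_h^\circ$.

By Lemma 5(ii), finitely many admissible maps $\tau^i$, compactly supported in $X_h^\circ$, span the cokernels at all these points. By compactness, the map
$$(x,\lambda)\mapsto G_h(x)+\sum_i\lambda_i\tau^i(x)$$
is a submersion along its zero set for small $\lambda$. Sard's theorem gives an arbitrarily small $\tau_h=\sum\lambda_i\tau^i$ that works.

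So $\overline Z_h=G_h^{-1}(0)$ is a compact manifold with corners, with faces $\overline Z_{pq}\times\overline Z_{qr}$. Its dimension is $\dim X_h-\dim E_h=|p|-|r|-1$.

By Lemma 5(i), the interior $Z_h$ meets $N_I$ in $(s_I+\sigma_I)^{-1}(0)$. By (T), $s_I+\sigma_I$ is transverse to zero. By (U), a zero lying in charts $I$ and $J$ also lies in chart $I\cup J$. Gluing the zero sets by the maps $\phi$ therefore gives exactly $Z_h$.

**Orientations.** Orient $P_j$ by the open embedding $\mathrm{in}$ of its interior into $\mathbb R^\nu$. Orient $U_q$ as the boundary of an oriented unstable disc. Then orient $S_q$ so that the collar $S_q\times(R_0,\infty]\times U_q\subset P_j$ preserves orientation.

This is possible when $U_q$ is connected. When $U_q$ is two points, the two halves of the collar approach the hypersurface $S_q\subset\mathbb R^\nu$ from opposite sides, matching the opposite signs of the points. When $U_q$ is empty, $S_q$ is a domain in $\mathbb R^\nu$, and we orient it as such.

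Give $X_h$ the product orientation and $\overline Z_h$ the preimage orientation. The inclusion $X_{pq}\times(R_0,\infty]\times X_{qr}\subset X_{pr}$ preserves orientation, and every $E_e$ has even dimension. So when $\dim Z_{pr}=1$, its oriented boundary is $\bigsqcup_qZ_{pq}\times Z_{qr}$. The signed count of this boundary is zero, which says that $\partial^2=0$. ∎

## 6. Two complements

Neither result in this section is used above. The first justifies the correction made in §1.

**Proposition 6.** For $f=\sum_{i=1}^4\cos\theta_i$ on the flat four-torus, no product charts satisfying (1)–(3) have $V_I\cap V_J=\emptyset$ for all incomparable $I,J$. This holds for any lower bounds on the gluing parameters.

*Proof.* Suppose such charts exist. The flow is Morse–Smale, so all obstruction bundles vanish. Let $q_k$ be the point whose first $k$ angles are $\pi$ and whose other angles are $0$.

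Each component of $\mathcal M_{q_0q_2}$ is an interval. One end breaks at $q_1$, and the other at $q_1'=(0,\pi,0,0)$. By (2), the interval meets both $V_{q_0q_1q_2}$ and $V_{q_0q_1'q_2}$. These sets are disjoint, and together with $V_{q_0q_2}$ they cover it. Connectedness gives a point $u\in V_{q_0q_2}\cap V_{q_0q_1q_2}$. Likewise there is a point $u'\in V_{q_2q_4}\cap V_{q_2q_3q_4}$.

Put $J=(q_0,q_2,q_4)$, $K=J\cup\{q_1\}$ and $K'=J\cup\{q_3\}$. For large $T$, the point $(u,T,u')$ lies in both $\mathbb V_{KJ}$ and $\mathbb V_{K'J}$. By (3), it glues to a trajectory in $V_K\cap V_{K'}$. But $K$ and $K'$ are incomparable. ∎

The second result shows that the leading term of $s_I$ can be computed without knowing the change of coordinates. Write $F^0_h$ for the original map of §2. For $x=(u_1,T_1,\dots,u_k)\in\mathbb V_I$, let $\hat x\in X_h$ be the point with the same trajectories and times in the original coordinates. Thus $F_h^0(\hat x)$ lists the jumps created by inserting crossings of times $T_i$ between the $u_i$.

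**Proposition 7.** Put $\eta=\max_ie^{-\mu_{q_i}T_i}$. As $\eta\to0$,
$$s_I(x)=[F^0_h(\hat x)]+O(\eta^2),$$
where the bracket denotes projection to $\bigoplus_i\operatorname{coker}dF^0_{e_i}=\mathbb O_I$.

*Proof.* By Lemma 3, $F^0_{pr}=(F^0_{pq},F^0_{qr})+O(e^{-\mu_qT_q})$, with derivatives. Equation (E) is uniformly nondegenerate, so an error of this size in the equation changes its solution by the same order. By induction, each $\Phi_h$ and each new $F_h$ is a product up to $O(e^{-\mu_qT_q})$ in $C^0$. Also, $\Phi_h$ fixes $T_q$ when $T_q$ is large.

Hence $\Psi_h(x)$ and $\hat x$ have the same $T_i$ and are $O(\eta)$ apart. By Taylor's formula, $F^0_h(\Psi_hx)-F^0_h(\hat x)$ lies in $\bigoplus_i\operatorname{im}dF^0_{e_i}$ up to $O(\eta^2)$. ∎

When the flow is linear near the critical points, the jumps are, to leading order, the vectors $e^{-TL_1}x_0$ and $e^{-TL_2}y_1$ of Lemma 3. Their projections are sums of exponentials of the same form as the linearized obstruction section in [BZ, §3].
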